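# Unbounded Polyrhythmicity of Three-Node Inhibitory Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three FitzHugh–Nagumo-type oscillators coupled by mutual inhibition are known from simulations to sustain up to five stable rhythms at once. We prove that the same equations admit no bound on this number. For every integer $p\ge2$ there is an open set of parameters at which the circuit has at least $3p$ exponentially stable periodic rhythms. A circuit of $N\ge3$ nodes has at least $Np^{N-2}$. Every node produces full-size spikes in each rhythm, and the three-node rhythms differ in their order of activation. The proof reduces the circuit, near the canard transition of a single node, to a product of one-dimensional maps. We also show that stability and robustness can be arbitrarily far apart: the Floquet multipliers of these rhythms tend to zero, yet exponentially small pulses switch among them.

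## I. Introduction

A relaxation oscillator alternates between an active and an inactive state under the control of a slow recovery variable. When several such oscillators inhibit each other, they settle into a pattern of activations, called a rhythm. One circuit may support several rhythms at the same parameter values. Their number measures how many tasks the circuit can perform without rewiring.

### A. Polyrhythms of Central Pattern Generators

The three-node inhibitory circuit is a standard model of a multifunctional central pattern generator [1]. Schwabedal, Knapper and Shilnikov [2] surveyed it numerically with FitzHugh–Nagumo-type nodes. They found up to five stable rhythms: two waves, in which the nodes activate in turn, and three pacemaker rhythms, in which one node alternates with the other two. They also observed that the linear stability of a rhythm need not predict its robustness to noise.

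Collens et al. [3] extended the survey to asymmetric circuits, phase slipping and stable synchrony. Qie et al. [4] reported that, with synaptic delay, synchrony can join the five rhythms. These results are computational, and we know of no larger count for the symmetric circuit. Unbounded multistability has been established for other models, such as networks of delay equations [5].

Our approach draws on three earlier ideas.

1. Weakly coupled systems with period-$p$ cycles can lock at $p$ relative shifts. This is known as phase multistability [6].
2. Forcing an orbit that lingers near an unstable state produces return maps with logarithmic singularities [7].
3. Canards, which are orbits that follow a repelling slow branch [8], are highly sensitive to coupling [9]. Near the canard transition, two coupled units can alternate their firing order [10].

In this paper we show that the circuit of Ref. [2], with its original nonlinearities, has arbitrarily many coexisting stable rhythms. Its nodes are planar and cannot undergo period doubling on their own. However, one node can act as a pacemaker and drive each of the others, its *followers*, into a period-$p$ cycle. We find parameters at which the followers become independent, so that all relative shifts of their cycles are stable.

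As in Ref. [2], *stability* refers to infinitesimal perturbations and *robustness* to finite ones. Our finite perturbations are single pulses.

## II. Methods

### A. Circuit Dynamics

We consider $N\ge3$ identical nodes,

$$
\begin{aligned}
\dot V_i&=f(V_i)+I-x_i-g\,(V_i-E)\sum_{j\ne i}s(V_j),\\
\dot x_i&=\varepsilon\,[h(V_i)-x_i],
\end{aligned}\tag{1}
$$

with $E=-1.5$ and

$$
f(V)=V-V^3,\qquad h(V)=\frac1{1+e^{-10V}},\qquad s(V)=\frac1{1+e^{-100V}} .
$$

For $N=3$ this is the circuit of Ref. [2]. A node *activates* when $V_i$ crosses zero upward. All limits below are for $\varepsilon\to0$, with $N$ and $p$ fixed. The letter $C$ denotes constants independent of $\varepsilon$, and $\asymp$ means equality up to bounded positive factors.

We use one standard fact [11]. An orbit that follows an attracting branch into a quadratic fold with nonzero slow velocity leaves the fold after a time $O(\varepsilon^{-1/3})$. It then follows the fast flow, with $x$ within $O(\varepsilon^{2/3})$ of its fold value.

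### B. Release and Canards

The lower fold of the $V$-nullcline lies at $V_0=-1/\sqrt3$. The $x$-nullcline passes through it at

$$I_0=h(V_0)-f(V_0)\approx0.38800 ,$$

just beyond the release case of Ref. [2]. At $I=I_0$ and $g=0$, the slow flow in the time $\tau=\varepsilon t$ is

$$
\frac{dV}{d\tau}=\varphi_0(V)=\frac{R(V)}{f'(V)},\qquad R=h-f-I_0 .
$$

We have $R(V_0)=0$, $R'>0$ for $V\le V_0$, and $R(-0.55)<-0.0003$. Hence $\varphi_0$ is smooth and positive on $(-\infty,V_s)$, where $V_s\in(V_0,-0.55)$ is the next zero of $R$. The slow flow thus continues through the fold onto the repelling branch, and it takes infinite time to reach $V_s$. On the active branch, $1/\sqrt3\le V\le2/\sqrt3$, we have $R>0.22$.

**Singular cycle.** We use the following cycle.

1. Starting from $V_0$, a node follows the repelling branch for a slow time $\tau_c$, reaching $V_e<V_s$.
2. At $x_e=f(V_e)+I_0$ it jumps to $V_+\in(1,2/\sqrt3)$, where $f(V_+)=f(V_e)$.
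3. It descends the active branch to $1/\sqrt3$ and falls to $-2/\sqrt3$.
4. It returns to $V_0$ along the inactive branch in a slow time $\tau_s$.

Let $\tau_1$ be the slow time from $V=1$ to the upper fold. We fix $V_e$ by choosing

$$\tau_c=\tau_1+\tau_s. \tag{2}$$

Suppose that the followers lag node 1 by $\tau_c$. Then they pass the lower fold just as node 1 activates. By Eq. (2), they are active at $V=1$ when node 1 passes the lower fold.

**Expansion and contraction.** Define

$$A(V)=\int_{V_0}^V\frac{f'}{\varphi_0}\,dV,\qquad c=A(V_e)>0.$$

The function $A$ increases on both sides of $V_0$. It measures contraction before the fold and expansion after it. We claim that

$$c<1.2<1.37<A(-2/\sqrt3). \tag{3}$$

Since $R>0.22$ on the active branch, $\tau_1<0.385/0.22=1.75$. On the inactive branch put $V=V_0-r$. Then $|f'|=2\sqrt3\,r+3r^2$ and $|R|\ge\sqrt3\,r^2+r^3$. For $r\le0.02$ we also have $|R|\ge h(V_0)-h(V)\ge0.025\,r$. Splitting the integral at $r=0.02$ gives

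$$\tau_s=\int\frac{|f'|}{|R|}\,dr<2.83+\ln\frac{0.77}{0.0007}<10 .$$

Thus $\tau_c<12$. Since $f'<0.1$ on $[V_0,V_s]$, we get $c=\int f'\,d\tau<1.2$.

On the part $V\le-1$ of the inactive branch, $|f'|\ge2$. There $x$ decreases from $0.7729$ to $0.3880$ at a rate below $x$. Hence $A(-2/\sqrt3)>2\ln1.99>1.37$, which proves Eq. (3).

We will also need the constants

$$
\lambda=f'(V_e),\quad G_e=h(V_e)-x_e,\quad G_+=h(V_+)-x_e,\quad
\Lambda=\frac1\lambda\Big(1-\frac{G_e}{G_+}\Big).
$$

From $0<x_e<h(V_e)<0.005$ we obtain $0.99<\lambda\Lambda<1$.

### C. Coordinates near the Canard

Fix $J=[-1.2,V_r]$ with $V_e<V_r<V_s$. The following lemma is a form of the classical existence theorem for canards [8]. We prove it because we need it on the whole of $J$.

**Lemma 1.** *For small $\varepsilon$ there are $I_c=I_0+O(\varepsilon)$ and $\varphi=\varphi_0+O(\varepsilon)$ in $C^4(J)$ such that the curve*

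$$x=X(V)=f(V)+I_c-\varepsilon\varphi(V)$$

*is invariant for an uncoupled node at $I=I_c$.*

*Proof.* Invariance means

$$\varepsilon\varphi\varphi'=(f'-\varepsilon)\varphi-(h-f-I).$$

Expand $\varphi$ and $I$ in powers of $\varepsilon$. At order $k\ge1$, the equation reads $f'\varphi_k=-I_k+(\text{known terms})$. Since $V_0$ is the only zero of $f'$ in $J$ and is simple, one choice of $I_k$ makes $\varphi_k$ smooth. Truncate the series at order five to get $\hat\varphi$ and $\hat I$. The corrections $\rho=\varphi-\hat\varphi$ and $\iota=I-\hat I$ satisfy

$$\varepsilon\rho'=[A'+O(\varepsilon)]\rho+\iota/\hat\varphi+n,\qquad n=O(\varepsilon^6+\rho^2+|\iota\rho|).$$

Impose $\rho=0$ at both ends of $J$. For given $n$, the integrating factor $Q\asymp e^{-A/\varepsilon}$ yields $\iota=-\int nQ\big/\int Q/\hat\varphi$. Integrating from either end toward $V_0$ gives $|\iota|+\varepsilon\|\rho\|_\infty\le C\|n\|_\infty$. The contraction principle then provides a solution of size $O(\varepsilon^5)$. Each derivative of $\rho$ costs a factor $1/\varepsilon$. ∎

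Let $U(\theta)$ be the motion along this curve, so that $U'=\varepsilon\varphi(U)$ and $U(0)=V_0$. Define

$$
P(\theta)=\exp\Big(-\!\int_0^\theta[X'(U)-\varepsilon]\,d\theta\Big),\qquad
\Psi=X'(U)\,P=\varepsilon P-P' .
$$

Then $P\asymp e^{-A(U)/\varepsilon}$. With $b=h'(V_0)=f''(V_0)\varphi_0(V_0)$, Taylor expansion gives

$$X'(U(\theta))=\varepsilon b\theta+O(\varepsilon+\varepsilon^2\theta^2). \tag{4}$$

So $P\le Ce^{-\varepsilon\theta^2/C}$ throughout, and $P\sim e^{-\varepsilon b\theta^2/2}$ for $|\theta|\le\varepsilon^{-1/2}\ln(1/\varepsilon)$. In particular,

$$Z:=\int P\,d\theta\asymp\varepsilon^{-1/2},\qquad \int|\Psi|\,d\theta=O(1).$$

**Coupled nodes.** Set $I=I_c+g\kappa$. Relative to a *free node*, by which we mean an uncoupled node at $I=I_c$, node $i$ receives the input $gq_i$, where

$$q_i=\kappa-(V_i-E)\sum_{j\neq i}s(V_j).$$

Dropping the index, the offset $z=X(V)-x$ obeys

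$$\dot V=\varepsilon\varphi+z+gq,\qquad \dot z=(X'-\varepsilon)z+gX'q .$$

We introduce coordinates $(\theta,Y)$ by $V=U(\theta)$ and $z=gY/P(\theta)$. This gives the exact equations

$$
\dot\theta=1+\frac{g}{\varepsilon\varphi}\Big(\frac YP+q\Big),\qquad
\dot Y=\Psi(\theta)\,q-(X'-\varepsilon)\,Y\,(\dot\theta-1). \tag{5}
$$

**Window and inner zone.** Fix a small $\omega>0$ with two properties of the singular cycle. Within slow time $3\omega$ of the lower fold, $A<c/3$. Within slow time $3\omega$ of passing $V=1$ on the active branch, the node is active with $V>0.9$. We call $|\theta|\le\omega/\varepsilon$ the *window*.

Next fix $\eta>0$, small compared with all other constants, and put $\zeta=e^{-\eta/\varepsilon}$. The *inner zone* is $\theta_-\le\theta\le\theta_+$, where $\theta_-<0<\theta_+$ and $A(U(\theta_\pm))=c-\eta$. By Eq. (3), its entrance lies on the inactive part of the singular cycle. Outside the window, $|\Psi|\le\zeta^2$.

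We call an error *negligible* if it is $O(\zeta^{1/2})$ together with its first derivatives.

### D. Timing of a Spike

Let $W(t,w)$ be the $V$-component of the free orbit that has $\theta=\theta_+$ and $z=w\zeta$ at time $t=\theta_+$. Earlier in the inner zone, it differs negligibly from $U(t)$. Write $\ell=\ln^2(1/\varepsilon)$.

**Lemma 2.** *The following hold uniformly for $w$ in compact subsets of $(0,\infty)$, with constants $\nu,c_1>0$.*

*(a) The orbit follows the singular cycle. It activates at a time $t_*(w)$ with $\varepsilon t_*\to\tau_c$ and $t_*'(w)\to-1/(\lambda w)$.*

*(b) From the inner zone until $W$ has descended to $0.9$ on the active branch,*

$$|\dot W|+|\partial_wW|\le C\big(\varepsilon+e^{-\nu|t-t_*|}\big).$$

*For bounded $t-t_*$, the orbit converges to the fast jump from $V_e$ to $V_+$, and $\partial_wW-\dot W/(\lambda w)\to0$. For $t-t_*\ge\ell$ in this range, $\dot W=\varepsilon\varphi_0(W)+o(\varepsilon)$.*

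*(c) The orbit re-enters the inner zone at a time $T(w)+\theta_-$, where $T'(w)\to-\Lambda/w$. Until then $\partial_wW$ is bounded. At re-entry, $z$ and $dz/dw$ are $O(e^{-c_1/\varepsilon})$, with $c_1$ independent of $\eta$.*

*Proof.* From $\theta_+$ until $V$ returns to $0.9$, the quantity $h(V)-x$ is bounded below by a positive constant. We may therefore use $\xi=x/\varepsilon$ as the independent variable:

$$
\frac{dV}{d\xi}=B(V,x)=\frac{f(V)+I_c-x}{h(V)-x},\qquad \frac{dt}{d\xi}=\frac1{h(V)-x}.
$$

Let $v=V-X^{-1}(x)$, using the inverse on the repelling branch. As $v=0$ is a solution, $dv/d\xi=v\,\beta(v,x)$ for a smooth $\beta$. This function has a positive lower bound up to $V=0$, and $\beta(0,x)=f'/R+O(\varepsilon)$.

Thus $v$ grows exponentially, and $\int v\,d\xi=O(1)$ up to activation. Growing from size $\zeta$ to size one requires $\int\beta(0,x)\,dx=\eta+O(\varepsilon)$. The integral equals the increase of $A$ up to $O(\varepsilon)$. Activation therefore occurs at $x=x_e+O(\varepsilon)$, and $\varepsilon t_*\to\tau_c$.

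On bounded intervals around the activation point $\xi_*$, the solution converges to that of $dV/d\xi=B(V,x_e)$. After the jump, $\ddot W=f'(W)\dot W-\dot x$ with $f'<-1$. These facts give the statements on $W$ and $\dot W$ in (b).

Next, differentiate with respect to $w$ at fixed $x$. Initially $\partial_wv/v=1/w+o(1)$, and

$$\frac d{d\xi}\ln\frac{\partial_wv}{v}=v\,\beta_v .$$

In the limiting equation, $v\beta_v=d(\ln\beta)/d\xi$ and $\beta(0,x_e)=\lambda/G_e$. Dominated convergence gives

$$\partial_wV\to\frac{G_e}{\lambda w}\,B(V,x_e),\qquad |\partial_wV|\le Ce^{-\nu|\xi-\xi_*|}$$

before activation. Both statements continue past activation, because $B(V,x_e)$ solves the limiting variational equation and the active branch attracts. Consequently,

$$
\partial_wt=-\int\frac{h'(V)\,\partial_wV}{(h-x)^2}\,d\xi+o(1)\;\to\;\frac{G_e}{\lambda w}\Big[\frac1{h(V)-x_e}-\frac1{G_e}\Big]. \tag{6}
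$$

At fixed time, $\partial_wW=\partial_wV-\dot W\,\partial_wt$. This completes (b). The formula for $t_*'$ follows from $t_*'=-\partial_wW/\dot W$ at $W=0$.

When the active orbit reaches $V\approx1$, Eq. (6) gives $\partial_wt\to-\Lambda/w$. There $\partial_wV$ is exponentially small, at a rate independent of $\eta$. Up to such errors, changing $w$ only shifts the orbit in time.

These errors stay exponentially small. In the norm $(\delta V^2+\delta x^2/\varepsilon)^{1/2}$, solutions of the variational equation grow at a rate of at most

$$\max(f'(W),0)+C\sqrt\varepsilon. \tag{7}$$

Over the rest of the cycle, the integral of this rate is $o(1/\varepsilon)$, because the upper fold and the fall take a time $o(1/\varepsilon)$. Finally, on the inactive branch $\dot z=(X'-\varepsilon)z$. Equation (3) then gives $|z|\le e^{-0.1/\varepsilon}$ at re-entry. This proves (c). ∎

### E. Construction of Poincaré Return Maps

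Given a scale $Y_*$ with $\varepsilon^2\le Y_*\le1$, we set

$$g=\zeta P(\theta_+)/Y_*,\qquad\text{so that}\qquad \varepsilon\ln g\to-c. \tag{8}$$

A node that leaves the inner zone with $Y=wY_*$ then has $z=w\zeta$.

We define a local section $\Sigma$ by $\theta_1=(\tau_c-2\omega)/\varepsilon$, and choose the time origin so that $t=\theta_1$ on it. Follower $j$ is due at the fold at the time $t_j=t-\theta_j$, which we write as

$$t_j=t_*(1)+a+\delta_j .$$

The delay $a=o(1/\varepsilon)$ will be chosen below. For bounded $\delta_j$, all nodes are in the inner zone on $\Sigma$, and the followers have not yet reached the window. As coordinates on $\Sigma$ we use

$$w_1=Y_1/Y_*,\qquad \delta_j,\qquad y_j=Y_j/Y_*\qquad(j\ge2).$$

With integrals taken over the window, define

$$\Psi_0=\int\Psi\,d\theta,\qquad m[\sigma]=\int\Psi(\theta)\,(U(\theta)-E)\,\sigma(\theta)\,d\theta .$$

The inhibition collected by follower $j$, and the resulting value of $w$, are

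$$
\begin{aligned}
M_j&=m\Big[s\big(W(t_j+\theta,w_1)\big)+\sum_{k\ne1,j}s\big(U(\theta+\delta_j-\delta_k)\big)\Big],\\
w_j&=y_j+(\kappa\Psi_0-M_j)/Y_* .
\end{aligned}\tag{9}
$$

At its next fold passage, the pacemaker collects

$$M_1=m\Big[\sum_{j\ge2}s\big(W(T(w_1)+\theta-t_j,\,w_j)\big)\Big]. \tag{10}$$

**Lemma 3.** *Let $\kappa$ be bounded, and let the initial data range over a compact set with $w_1>0$. Suppose that the $w_j$ in Eq. (9) are bounded in $C^1$ and bounded below by a positive constant. Then the return map $\Pi_\varepsilon$ to $\Sigma$ is defined on this set. Up to negligible errors, it is*

$$
\bar w_1=(\kappa\Psi_0-M_1)/Y_*,\qquad
\bar\delta_j=\delta_j+T(w_j)-T(w_1),\qquad \bar y_j=0 . \tag{11}
$$

*During the return, each node follows one free spike $W(\cdot,w_i)$ up to negligible errors.*

*Proof.* We use a continuation argument. Assume that, up to some time, the derivatives of all $V_i$ with respect to the initial data are at most $\zeta^{-1/4}$. This holds initially.

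*Inside the inner zone.* Here $g/P\le C\zeta/Y_*$, and $Y$ stays bounded because $\int|\Psi|=O(1)$. In Eq. (5), the terms involving $\dot\theta-1$ and their derivatives are at most $\zeta^{3/4}$ times a power of $1/\varepsilon$. Up to negligible errors, $\theta$ therefore advances at unit speed and $Y$ accumulates $\int\Psi q\,d\theta$. Only the window contributes to this integral. Division by $Y_*$ keeps the errors negligible.

*Outside the inner zone.* The integral of the rate (7) from exit to re-entry is $(\eta+o(1))/\varepsilon$. Hence the fundamental matrix of the free orbit between any two of these times is bounded by $\zeta^{-2}$. The input is $O(g)$. Variation of constants and Gronwall's inequality then show that the node stays within $O(g\zeta^{-6})$ of its free orbit, also in the first derivatives. This is negligible for small $\eta$.

*Re-entry.* By Lemma 2(c), the offset $z$ and its derivatives are at most $\zeta^{-1}(e^{-c_1/\varepsilon}+g\zeta^{-6})$. Since $Y/Y_*\asymp z/\zeta$ at $\theta_-$, each node re-enters with negligible $Y/Y_*$.

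The followers pass their window before they spike, and the pacemaker passes its next window after that. Applying the estimates in this order gives Eqs. (9)–(11). Each $V_i$ is thus represented by $U$ or $W$, with arguments whose derivatives are bounded. By Lemma 2, the derivatives of $V_i$ are then $O(1)$. This improves the assumed bound, which therefore holds for the whole return. ∎

## III. Results

**Theorem.** *Let $N\ge3$ and $p\ge2$. For every sufficiently small $\varepsilon$ there are $I$ and $g>0$, with $I\to I_0$ and $\varepsilon\ln g\to-c$, for which the circuit (1) has the following properties.*

*(i) It has at least $Np^{N-2}$ distinct, exponentially orbitally stable periodic rhythms. In each of them, every node spikes $p$ times per period, with $V_i$ ranging from below $-1$ to above $1$. All these rhythms persist on an open set of parameters $(I,g,\varepsilon)$.*

*(ii) For $N=3$, the $p$ rhythms with pacemaker 1 have the activation sequences*

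$$(1\,2\,3)^k\,(1\,3\,2)^{p-k},\qquad k=1,\dots,p-1,$$

*together with one rhythm in which nodes 2 and 3 are synchronous. Here an exponent denotes repetition.*

*(iii) All nontrivial Floquet multipliers of these rhythms tend to zero as $\varepsilon\to0$. Nevertheless, one instantaneous change of the recovery variables, by at most $e^{-c/(2\varepsilon)}$ each, switches any of them to any other with the same pacemaker.*

### A. Qualitative Stability of Polyrhythms

#### 1. Balance of Inhibition

The pacemaker and the followers have equal periods if they collect equal inhibition. We arrange this by choosing the delay $a$. Set $\delta_j=0$ and $w_i=1$ in $M_j$ and $M_1$, and call the resulting values $M_F(a)$ and $M_P(a)$.

Since $\Psi=\varepsilon P-P'$, integration by parts gives, up to exponentially small boundary terms,

$$m[\sigma]=\int P\,\big[(U-E)\,\sigma'+\varepsilon(\varphi(U)+U-E)\,\sigma\big]\,d\theta. \tag{12}$$

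The weight $P/Z$ concentrates on $|\theta|=O(\varepsilon^{-1/2})$. A presynaptic node that drifts slowly past the value $V$ therefore contributes $\varepsilon Z[\gamma(V)+o(1)]$, where

$$\gamma(V)=[d+\varphi_0(V_0)]\,s(V)+d\,s'(V)\,\varphi_0(V),\qquad d=V_0-E .$$

By Eq. (2), all followers are near $V=1$ when the pacemaker passes the fold. Hence

$$M_P=\varepsilon Z\,[(N-1)\gamma(1)+o(1)].$$

Now restrict $a>0$ to the interval where $\varepsilon^{3/4}\le P(-a)\le\varepsilon^{1/4}$. There $a\asymp\sqrt{\ln(1/\varepsilon)/\varepsilon}$. A follower sees the pacemaker's upstroke at $\theta=-a$, on the flank of the Gaussian $P$.

On $|\theta+a|\le\ell$, Eq. (4) shows that $P$ and $\Psi$ are constant up to a factor $1+o(1)$. Across this interval, the pacemaker's signal $\sigma$ rises by $\Delta+o(1)$, where $\Delta=s(V_+)-s(V_e)$. Outside it, $\sigma'=O(\varepsilon)$ by Lemma 2(b). Where $P$ concentrates, the pacemaker drifts near $V_+$, and the other followers drift near $V_0$. Equation (12) thus gives

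$$M_F=d\Delta\,P(-a)\,[1+o(1)]+\varepsilon Z\,[\gamma(V_+)+(N-2)\gamma(V_0)+o(1)].$$

The numbers $\gamma(1)$ and $\gamma(V_+)$ differ from $d+\varphi_0(V_0)>0.9$ by less than $10^{-20}$, and $\gamma(V_0)<10^{-20}$. Therefore

$$(N-1)\gamma(1)-\gamma(V_+)-(N-2)\gamma(V_0)>0.8\,(N-2)>0 .$$

Since $\varepsilon Z\asymp\sqrt\varepsilon$, the difference $M_F-M_P$ is positive when $P(-a)=\varepsilon^{1/4}$ and negative when $P(-a)=\varepsilon^{3/4}$. We fix a value of $a$ with

$$M_F(a)=M_P(a). \tag{13}$$

At this value, $P(-a)\asymp\sqrt\varepsilon$. By Eq. (4),

$$L:=-d\Delta\,\Psi(-a)\asymp\varepsilon\sqrt{\ln(1/\varepsilon)}\gg\varepsilon. \tag{14}$$

#### 2. Limit of the Return Map

We now differentiate $M_j$ and $M_1$ in their original form, Eqs. (9) and (10). Recall that $\int|\Psi|=O(1)$ and $U'=O(\varepsilon)$. By Lemma 2(b), all contributions to the derivatives are $O(\varepsilon)$, except for those from the pacemaker's upstroke.

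On the upstroke, $\Psi=\Psi(-a)[1+o(1)]$ and $\int s'(W)\dot W\,dt\to\Delta$. Moreover, $\partial_wW-\dot W/(\lambda w)\to0$ under an integrable bound. The upstroke therefore contributes $-L[1+o(1)]$ to $\partial M_j/\partial\delta_j$, and $-L[1+o(1)]/(\lambda w_1)$ to $\partial M_j/\partial w_1$.

By Eq. (14), we obtain in $C^1$, on compact sets of the arguments,

$$
M_j=M_F-L\Big(\delta_j+\frac{\ln w_1}{\lambda}\Big)+o(L),\qquad M_1=M_P+o(L). \tag{15}
$$

Given $K\in[2,e)$, we choose the remaining parameters as

$$Y_*=\Lambda L/K,\qquad \kappa=(Y_*+M_P)/\Psi_0 .$$

Since $\Psi_0\sim\varepsilon Z$, the number $\kappa$ is bounded. Equation (8) now fixes $g$, and $I=I_c+g\kappa$.

Introduce $u_j=1+K\delta_j/\Lambda$ and $K'=K/(\lambda\Lambda)$. Combining Eqs. (13) and (15) with Lemmas 2(c) and 3 shows that $\Pi_\varepsilon$ converges in $C^1$ to the map

$$
\Pi_0:\quad
\begin{cases}
\bar u_j=u_j-K\ln\big(u_j+y_j+K'\ln w_1\big)+K\ln w_1,\\
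\bar w_1=1,\qquad \bar y_j=0 .
\end{cases}\tag{16}
$$

The convergence holds on every compact set where the logarithms are defined.

One iteration of $\Pi_0$ lands on the plane $w_1=1$, $y=0$. On this plane the followers are independent, and each obeys

$$\bar u=F(u)=u-K\ln u .$$

#### 3. Coexisting Cycles

The map $F$ has its minimum at $u=K$, with value $\mu=K(1-\ln K)\in(0,1)$. On $u\ge K$ it is increasing and unbounded, and $F(u)<u$. Hence the critical point has successive preimages

$$K=u^{(0)}<u^{(1)}<u^{(2)}<\cdots,\qquad F(u^{(n+1)})=u^{(n)} .$$

Each of them is continuous in $K\in[2,e]$.

At $K=2$ we have $F(\mu)<1.6<u^{(p-2)}$. As $K\to e$, we have $\mu\to0$ and $F(\mu)\to\infty$. So there is a $K\in(2,e)$ with $F(\mu)=u^{(p-2)}$. We fix this value. Then

$$\mu\to u^{(p-2)}\to\cdots\to u^{(1)}\to K\to\mu \tag{17}$$

is a cycle of minimal period $p$. Its multiplier is zero, because $F'(K)=0$.

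Placing each follower anywhere on this cycle gives $p^{N-1}$ periodic points of $\Pi_0$. They form $p^{N-2}$ distinct cycles. At each point, $D\Pi_0^p$ is block triangular with zero diagonal blocks, and hence nilpotent.

In a suitable norm, $\Pi_0^p$ therefore contracts a small ball around each point into its interior. By $C^1$ convergence, so does $\Pi_\varepsilon^p$ for small $\varepsilon$. Each cycle thus continues to a locally unique, exponentially stable periodic orbit of Eq. (1). Its nontrivial multipliers are the eigenvalues of $D\Pi_\varepsilon^p$, and they tend to zero. By Lemma 3, every node spikes once per return.

Any of the $N$ nodes may serve as the pacemaker. Different choices give different orbits, since the pacemaker is the only node whose activations are separated from all others by times of order $1/\varepsilon$. This yields $Np^{N-2}$ rhythms. Being hyperbolic, they persist under small changes of the parameters. This proves (i).

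#### 4. Order of Activation

By Lemma 2(a), follower $j$ activates at the time $t_j+t_*(w_j)$. Along the rhythms, $w_j=u_j+o(1)$. Up to a common constant and an error $o(1)$, the activation time is therefore

$$\frac\Lambda K\,H(u_j),\qquad H(u)=u-K'\ln u,$$

where $K<K'<1.02K$. We claim that

$$H(\mu)>H(u^{(p-2)})>\cdots>H(u^{(1)})>H(K). \tag{18}$$

The first inequality follows from $H(\mu)>F(\mu)=u^{(p-2)}>H(u^{(p-2)})$. For the others, note that $u^{(1)}=K(1+\ln u^{(1)})>5$, because $u<2(1+\ln u)$ on $[2,5]$. The function $H$ increases for $u\ge5$. Finally, with $r=5/K>1.8$,

$$H(5)-H(K)=K(r-1)-K'\ln r>0 .$$

This proves Eq. (18). Along the cycle (17), a follower thus activates earlier $p-1$ times in a row and then slips back.

Let $N=3$, and let node 3 be $k$ steps ahead of node 2 on the cycle, with $1\le k\le p-1$. By Eq. (18), node 3 activates first in $p-k$ consecutive returns, and node 2 does so in the other $k$. For $k=0$, symmetry and local uniqueness force the two nodes to be exactly synchronous. This proves (ii).

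### B. Quantitative Stability of Polyrhythms

We have already shown that the multipliers tend to zero. It remains to construct the switching pulse.

Take a point of one rhythm on $\Sigma$, with limiting coordinates $u_j$. Let $u_j^\dagger$ be the coordinates of a periodic point of another rhythm with the same pacemaker. Changing $x_j$ at fixed $V_j$ alters only the coordinate $y_j$. We set

$$y_j=\exp\big[(u_j-u_j^\dagger)/K\big]-u_j .$$

Equation (16) then gives $\bar u_j=u_j^\dagger$. For small $\varepsilon$, the true image lies in the contracting ball of the target rhythm, and hence in its basin.

The required changes of $y_j$ are bounded. On $\Sigma$ we have $\varepsilon\theta_j\to-2\omega$, so that $A(U(\theta_j))<c/3$. The pulse in $x_j$ therefore has size at most

$$\frac{C\,gY_*}{P(\theta_j)}\le C\,e^{-c/\varepsilon}\,e^{c/(3\varepsilon)}<e^{-c/(2\varepsilon)} .$$

This proves (iii) and completes the proof of the theorem. ∎

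## IV. Discussion

### A. Qualitative Stability of Polyrhythms

The new rhythms are of pacemaker type, with a periodic jitter in the timing of the followers. A follower that reaches the fold early is closer to the pacemaker's upstroke. It collects more inhibition, stays longer on the repelling branch, and arrives later in the next cycle. At a large enough gain $K$, this correction overshoots and creates the cycle (17).

The followers decouple because they respond most strongly to that upstroke. All other signals vary at the rate $O(\varepsilon)$, which is small compared with $L$. The circuit therefore remembers the relative shift of the followers' cycles and expresses it in their order of activation.

The result has limits. It applies to small $\varepsilon$, to $I$ near $0.388$, and to exponentially small $g$. These values lie outside the sweeps of Ref. [2], so the theorem does not conflict with the five rhythms found there. We do not estimate how small $\varepsilon$ must be for a given $p$. For fixed $p$, the jitter is of order one in time, while the interval between spikes is of order $1/\varepsilon$. The theorem gives arbitrarily many rhythms, but not infinitely many at a single parameter value.

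### B. Quantitative Stability of Polyrhythms

Simulations have indicated that stronger local attraction need not make a rhythm more robust [2,12]. Part (iii) gives a rigorous counterpart for pulse perturbations. Infinitesimal deviations decay by an arbitrarily large factor per period, while the distance to a competing basin is exponentially small. The Floquet multipliers record the net contraction over a whole period. They do not reveal the temporary amplification along the canard, which is what the pulse exploits.

### C. Comparison of Methods for Stability Analysis

Standard phase reduction fixes the node parameters and lets $g\to0$. It yields a return map close to the identity, whose basins have sizes independent of $g$. In our limit, the canard amplifies inputs by a factor of about $1/g$. The map (16) is consequently far from the identity, although the coupling is exponentially weak.

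Sweeps over phase lags would also have difficulty separating these rhythms. After normalization by the spike interval, their lags differ by only $O(\varepsilon)$. The sequence of activations distinguishes them directly.

## V. Conclusions

The symmetric inhibitory circuit of three FitzHugh–Nagumo-type nodes has no upper bound on its number of coexisting stable rhythms. This requires no delay, no asymmetry and no change to the model's nonlinearities. At suitable parameters, the circuit holds all $p-1$ sequences $(1\,2\,3)^k(1\,3\,2)^{p-k}$ and a synchronous-pair rhythm for each choice of pacemaker. Circuits of $N$ nodes hold at least $Np^{N-2}$ rhythms.

It remains open whether the count is also unbounded at a fixed $\varepsilon$, and how many of these rhythms survive a given level of noise.
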